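\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title[A sharp Sard theorem for equilibrium measures]{A sharp Sard theorem for logarithmic\\ equilibrium measures in external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

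\begin{abstract}
Colombo and Figalli proved that, for a potential $V$ of class $C^{2,\alpha}$, the potential $V/s$ is regular (off-critical) for almost every $s>0$. We show that $V''\in L\log L$ suffices, that no larger Orlicz class does, and that regular potentials are open and dense in $C^{k,\alpha}$, $k\ge1$, exactly when $k+\alpha\ge2$. In that range the exceptional values of $s$ form a set of dimension at most $1/(k+\alpha-1)$, and this bound is attained. For smooth potentials we characterize the exceptional sets completely.
\end{abstract}

\maketitle

\section{Introduction}

Call a potential $V\colon\R\to\R$ \emph{admissible} if it is continuous and $V(x)/\log|x|\to+\infty$ as $|x|\to\infty$. The macroscopic state of a log-gas in such a field is the probability measure $\mu_V$ that minimizes
\[
\mathcal E_V(\mu)=2\int V\,d\mu-\iint\log|x-\xi|\,d\mu(x)\,d\mu(\xi).
\]
Write $U^\mu=-\log|\cdot|*\mu$. The support of $\mu_V$ lies in the \emph{contact set}, where $U^{\mu_V}+V$ attains its minimum over $\R$. Much of the theory of $\beta$-ensembles requires $V$ to be \emph{regular}, which we understand as in \cite{CF}:

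\smallskip
\noindent{\bf (A)} {\it The contact set equals $\supp\mu_V$ and consists of finitely many disjoint compact intervals. On each such interval $[a,b]$, the measure $\mu_V$ has density $Q(x)\sqrt{(x-a)(b-x)}$, with $Q$ between two positive constants.}
\smallskip

For $\gamma\in\R$ and $s>0$ let $V_{s,\gamma}(x)=V(s^\gamma x)/s$, and set
\[
\Sigma(V)=\{s>0: V_{s,\gamma}\text{ is not regular}\}.
\]
Dilations preserve {\bf (A)}, so this set does not depend on $\gamma$. Kuijlaars and McLaughlin \cite{KM} showed that it is discrete when $V$ is real analytic. Colombo and Figalli \cite[Theorem 1.1]{CF} proved that it has measure zero when $V\in C^{2,\alpha}_\loc$ with $\alpha>0$, and that regular potentials are open and dense in that class. We determine how much smoothness these conclusions require, and how large $\Sigma(V)$ can be.

\subsection*{The smoothness threshold}
For an integer $k\ge1$ and $\alpha\in[0,1]$, let $X^{k,\alpha}$ be the space of admissible potentials in $C^{k,\alpha}_\loc(\R)$, where $C^{k,0}=C^k$. As in \cite{CF}, $V_j\to V$ in $X^{k,\alpha}$ means that $V_j\to V$ in $C^{k,\alpha}_\loc$ and that $V_j(x)/\log|x|\to+\infty$ uniformly in $j$.

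\begin{teo}\label{teo:ae}
Let $V\in W^{2,1}_\loc(\R)$ be admissible, and assume that $V''\log(2+|V''|)\in L^1_\loc(\R)$. Then $V_{s,\gamma}$ is regular for a.e.\ $s>0$. Moreover, the number of intervals in the support of its equilibrium measure is an integrable function of $s\in(0,T)$, for every $T>0$.
\end{teo}

This covers all potentials in $C^{1,1}_\loc$ and in $W^{2,p}_\loc$, $p>1$. The hypothesis is optimal on both the Orlicz and the H\"older scale.

\begin{teo}\label{teo:fail}
{\rm(a)} Let $\Psi\colon[0,\infty)\to[0,\infty)$ be nondecreasing, with $\liminf_{t\to\infty}\Psi(t)/(t\log t)=0$. There is an admissible $V\in W^{2,1}_\loc(\R)$ with $\Psi(|V''|)\in L^1_\loc(\R)$ such that $\supp\mu_{V/s}$ is totally disconnected for every $s>0$. In particular $\Sigma(V)=(0,\infty)$.

{\rm(b)} For every $\alpha\in(0,1)$ there is a nonempty open set of potentials $V\in X^{1,\alpha}$ for which $\supp\mu_V$ has infinitely many components. For each of them, $\Sigma(V)$ contains an interval.
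\end{teo}

\begin{cor}\label{cor:dense}
Let $k\ge1$ and $\alpha\in[0,1]$. Regular potentials form an open and dense subset of $X^{k,\alpha}$ if and only if $k+\alpha\ge2$.
\end{cor}

\subsection*{The size of the exceptional set}
Given a relatively closed set $\Sigma\subset(0,\infty)$ and $d,T>0$, consider the gap sum
\[
\mathcal G_d(\Sigma,T)=\sum\big\{|J|^d: J\text{ is a component of }(0,T)\setminus\Sigma\big\}.
\]
Such sums govern the sets of critical values of functions of one variable; see Bates and Norton \cite{BN}. We prove that $\Sigma(V)$ obeys the same bound as the critical values of a function with the smoothness of $V'$.

\begin{teo}\label{teo:size}
Let $\kappa=k+\alpha-1\ge1$.

{\rm(a)} For every $V\in X^{k,\alpha}$, the set $\Sigma(V)$ is closed in $(0,\infty)$, has measure zero, and satisfies $\mathcal G_{1/\kappa}(\Sigma(V),T)<\infty$ for all $T>0$. Consequently $\mathcal H^{1/\kappa}(\Sigma(V))=0$, and $\Sigma(V)\cap(0,T)$ has upper Minkowski dimension at most $1/\kappa$.

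{\rm(b)} There is $V\in X^{k,\alpha}$ such that $\Sigma(V)$ has Hausdorff dimension $1/\kappa$.
\end{teo}

\begin{teo}\label{teo:smooth}
A set $\Sigma\subset(0,\infty)$ equals $\Sigma(V)$ for some admissible $V\in C^\infty(\R)$ if and only if it is relatively closed, has measure zero, and satisfies $\mathcal G_d(\Sigma,T)<\infty$ for all $d,T>0$.
\end{teo}

\begin{oss}
The proof in \cite{CF} rests on generic regularity for the thin obstacle problem, due to Fern\'andez-Real and Ros-Oton \cite{FR} and developed further in \cite{FT,CC}. That theory assumes obstacles at least of class $C^{2,\alpha}$. The closest precedent for Theorems~\ref{teo:size} and~\ref{teo:smooth} is also in \cite{FR}. There the exceptional parameters are estimated in terms of the order of vanishing of the solution. In particular, for smooth obstacles, the parameters carrying a point of infinite order locally form a set of Minkowski dimension zero. Our bounds account for all degenerate points, including those of low order.
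\end{oss}

\begin{oss}
For finite $\kappa$ we do not claim that the conditions in Theorem~\ref{teo:size}(a) characterize the sets $\Sigma(V)$. The discrete and Riesz models of \cite{CF} are not considered here.
\end{oss}

\subsection{Ideas of the proofs and plan of the paper}
As in \cite{KM,CF}, we keep $V$ fixed and regard $s$ as the mass. We use two classical tools: the monotonicity in $s$ of Buyarov and Rakhmanov \cite{BR}, and the quadratic equation for the Cauchy transform \cite{DKM}. For polynomial fields these were combined in \cite{MOR}. They are recalled in Section~\ref{sec:prelim}.

In Section~\ref{sec:ae} we study the mass $\tau(x)$ at which a point $x$ joins the contact set. We show that $\tau$ satisfies a pointwise inequality of Haj\l asz type \cite{Ha} involving the maximal function of $V''$. Hence $\tau$ is absolutely continuous, and Theorem~\ref{teo:ae} follows from the area formula. Section~\ref{sec:fail} contains the counterexamples. The robustness in Theorem~\ref{teo:fail}(b) comes from an overlap mechanism like that of blenders in dynamics \cite{BD}.

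Section~\ref{sec:size} proves Theorems~\ref{teo:size}(a) and~\ref{teo:smooth}. The key is a statement in the spirit of Rolle's theorem: if an interval of length $r$ contains sufficiently many degenerate points, then their masses differ by $O(r^\kappa)$. Its proof is deferred to Appendix~\ref{app:cluster}, and the construction for Theorem~\ref{teo:size}(b) to Appendix~\ref{app:cantor}.

\section{From minimizing measures to a quadratic equation}\label{sec:prelim}

We write $z=x+iy$, denote the upper half-plane by $\HH$, and identify absolutely continuous measures on $\R$ with their densities. If $K$ is a finite union of nondegenerate compact intervals, $\omega_K$ is its unweighted equilibrium probability and $g_K=\mathrm{const}-U^{\omega_K}$ is its Green function with pole at infinity. The function $g_K$ is continuous and vanishes exactly on $K$. On each component $[a,b]$ of $K$, the density $\omega_K$ is comparable to $((x-a)(b-x))^{-1/2}$.

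\subsection{Varying the mass}
We recall the following from \cite[Chapter I]{ST}. For admissible $V$ and $s>0$, the energy $\mathcal E_V$ has a unique minimizer $\mu_s$ among positive measures of mass $s$. Its support $S_s$ is compact and $U^{\mu_s}$ is continuous in $\C$. For a suitable constant $c_s$, the functions $u_s=U^{\mu_s}-c_s$ and $w_s=u_s+V$ satisfy
\begin{equation}\label{eq:EL}
w_s\ge0\quad\text{on }\R,\qquad S_s\subset\Lambda_s:=\{w_s=0\}.
\end{equation}
These conditions characterize $\mu_s$ among compactly supported positive measures of mass $s$ and finite energy. Since $\mu_s=s\mu_{V/s}$, we have $s\notin\Sigma(V)$ if and only if $\mu_s$ and $\Lambda_s$ satisfy {\bf (A)}.

Let $x_0\in S_s$ have maximal modulus, and suppose $|x_0|\ge1$. From $w_s(x_0)\le\frac12\int_{-1}^1w_s$ we get
\begin{equation}\label{eq:supp}
V(x_0)\le s\log(2|x_0|)+Cs+\max_{[-1,1]}V.
\end{equation}
So the supports stay bounded when $s$ is bounded and $V$ runs through a convergent sequence in $X^{k,\alpha}$.

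Fix $T>0$ and $R\ge1$ with $\Lambda_T\subset(-R,R)$. Except in the examples, positive constants $c,C$ may depend on $V,T,R$.

\begin{lem}[cf.\ \cite{BR,CF}]\label{lem:mono}
Let $0<s<t\le T$ and $h=u_s-u_t$.
\begin{itemize}
\item[i)] $h\ge(t-s)g_K$ for every finite union of nondegenerate compact intervals $K\supset S_t$.
\item[ii)] $\Lambda_s\subset S_t$, $h=0$ on $\Lambda_s$, and $\mu_s\le\mu_t$.
\item[iii)] $h\ge c(t-s)|y|$ in $B_{3R}$. If $x\in(a,b)\subset(-2R,2R)\setminus\Lambda_t$, then $h(x)\ge c(t-s)\sqrt{(x-a)(b-x)}$.
\end{itemize}
\end{lem}
\begin{proof}
The function $h$ is superharmonic off $S_t$, nonnegative on $S_t$, and tends to $+\infty$ at infinity. Thus $h\ge0$. Next, $h-(t-s)g_K$ is bounded, superharmonic off $K$, and nonnegative on $K$, which gives i).

On $\Lambda_s$ we have $h=-w_t\le0$, so $h=0$ there. Since $h>0$ off $S_t$ by i), we get $\Lambda_s\subset S_t$. Being nonnegative, zero on $S_s$, and subharmonic elsewhere, $h$ is subharmonic in $\C$. Hence $2\pi(\mu_t-\mu_s)=\Delta h\ge0$.

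Finally, i) gives $h\ge c(t-s)$ on $\partial B_{3R}$. To obtain iii), compare $h$ with $|y|$ in $B_{3R}\setminus\R$, and with $\re\sqrt{(z-a)(b-z)}$ in $B_{3R}\setminus(\R\setminus(a,b))$.
\end{proof}

\subsection{The quadratic equation}
Assume $V\in C^1$ and let $G_s(z)=\int\frac{d\mu_s(\xi)}{z-\xi}=-2\partial_zu_s$. Differentiating the energy of $(\mathrm{id}+\eps\zeta)_\#\mu_s$ at $\eps=0$ gives $\iint\frac{\zeta(x)-\zeta(\xi)}{x-\xi}\,d\mu_s\,d\mu_s=2\int V'\zeta\,d\mu_s$ for smooth $\zeta$. The choice $\zeta(\xi)=(z-\xi)^{-1}$ yields the classical identity
\begin{equation}\label{eq:loop}
G_s(z)^2=2\int\frac{V'(\xi)}{z-\xi}\,d\mu_s(\xi),\qquad z\notin S_s.
\end{equation}
For $x\in[-R,R]$ and $s\le T$ define
\[
m(x)=1+\sup_{0<|\xi-x|\le6R}\frac{|V'(\xi)-V'(x)|}{|\xi-x|},\qquad P_s(x,y)=\int\frac{d\mu_s(\xi)}{(\xi-x)^2+y^2}.
\]
By \eqref{eq:loop}, the function $\Gamma=G_s-V'(x)$ satisfies
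\begin{equation}\label{eq:Gamma}
\Gamma(z)^2=V'(x)^2+2\int\frac{V'(\xi)-V'(x)}{z-\xi}\,d\mu_s(\xi).
\end{equation}
Therefore, at $z=x+iy$ with $y>0$,
\begin{equation}\label{eq:ode}
|\im\Gamma|=yP_s(x,y),\qquad|\Gamma'|\le P_s(x,y),\qquad|(\Gamma^2)''|\le4m(x)P_s(x,y).
\end{equation}

\subsection{Degenerate points}\label{ssec:deg}
Assume now that $V\in X^{k,\alpha}$ with $\kappa=k+\alpha-1\ge1$. We use a pseudoanalytic extension of $V'$ in the sense of Dyn'kin \cite{Dy}. Choose $\eta\in C_c^\infty(\R;\C)$ with $\eta(-\xi)=\overline{\eta(\xi)}$ and $\int\xi^j\eta=i^j$ for $0\le j\le k$, and set
\[
\cV(x+iy)=\int V'(x+y\xi)\eta(\xi)\,d\xi.
\]
This function is locally Lipschitz, smooth off $\R$, equal to $V'$ on $\R$, and satisfies $\cV(\bar z)=\overline{\cV(z)}$. The construction reproduces polynomials of degree at most $k$. So, if $p_x$ is the Taylor polynomial of $V$ of degree $k$ at $x\in\R$, then on bounded sets
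\begin{equation}\label{eq:ext}
|\cV(z)-p_x'(z)|\le C|z-x|^\kappa,\qquad|\bar\partial\cV(z)|\le C|\im z|^{\kappa-1}.
\end{equation}
Set $F_s=G_s-\cV$ and $\Phi_s=F_s^2$. By \eqref{eq:loop},
\begin{equation}\label{eq:Phi}
\Phi_s(z)=\cV(z)^2-2\int\frac{\cV(z)-V'(\xi)}{z-\xi}\,d\mu_s(\xi).
\end{equation}
The integrand is locally bounded and $\mu_s$ has no atoms. Hence $\Phi_s$ is continuous in $\C$ and locally bounded, uniformly in $s\le T$.

A continuous function on a convex set whose square has modulus of continuity $\omega$ has modulus of continuity $C\sqrt\omega$. Thus $F_s|_\HH$ extends continuously to $\overline\HH$. It follows that $\mu_s$ has a continuous density $\rho_s$, that $u_s\in C^1(\overline\HH)$, and that on $\R$
\begin{equation}\label{eq:bdry}
F_s=-w_s'-i\pi\rho_s,\qquad w_s'\rho_s=0,\qquad q_s:=\Phi_s|_\R=(w_s')^2-\pi^2\rho_s^2.
\end{equation}
Lemma~\ref{lem:mono} now gives
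\begin{equation}\label{eq:hopf}
\rho_t(x)\ge c(t-s)\qquad\text{for }x\in\Lambda_s,\quad s<t\le T.
\end{equation}
We define the set of \emph{degenerate points} as
\[
Z_s=\{x\in\Lambda_s: q_s(x)=q_s'(x)=0\}.
\]
By \eqref{eq:hopf}, $Z_t\cap\Lambda_s=\emptyset$ for $s<t$. In particular the sets $Z_s$ are pairwise disjoint.

\begin{lem}\label{lem:crit}
For $s\le T$ the following are equivalent: {\rm i)} $s\in\Sigma(V)$; {\rm ii)} $Z_s\ne\emptyset$; {\rm iii)} $P_s(x,0)<\infty$ for some $x\in\Lambda_s$. Moreover, $P_s(x,0)\le8m(x)$ for every $x\in Z_s$.
\end{lem}
\begin{proof}
We omit the index $s$. Since $V'$ is locally Lipschitz and $\rho$ is bounded, \eqref{eq:Phi} shows that $q$ is locally log-Lipschitz. Consider a zero of $q$, translate it to the origin, and put $v=V'-V'(0)$. By \eqref{eq:bdry} we have $\rho\le C|x|^{1/4}$, so $\int|\xi|^{-1}d\mu<\infty$. The equalities $F(0)=0$ and $q(0)=0$ read $V'(0)=-\int\xi^{-1}d\mu$ and $V'(0)^2=2\int\xi^{-1}v\,d\mu$. Substituting them in \eqref{eq:Phi} gives
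\[
q(x)=v(x)^2-2x\int\frac{v(x)-v(\xi)}{x-\xi}\,\frac{d\mu(\xi)}\xi .
\]
By dominated convergence and \eqref{eq:Gamma}, $q$ is differentiable at $0$, and
\[
q'(0)=-2\int\xi^{-2}v\,d\mu=\lim_{y\downarrow0}(\Gamma^2)'(iy).
\]

Suppose $0\in Z$, and let $B(y)=\sup_{0<\eta\le y}|(\Gamma^2)'(i\eta)|$. By \eqref{eq:ode}, $\eta^2P(0,\eta)^2\le|\Gamma(i\eta)|^2\le\eta B(y)$ for $\eta\le y$. Consequently
\[
B(y)\le4m(0)\int_0^yP(0,\eta)\,d\eta\le8m(0)\sqrt{yB(y)}.
\]
Thus $P(0,y)\le\sqrt{B(y)/y}\le8m(0)$. This proves the last assertion, and ii)$\Rightarrow$iii).

Under {\bf (A)} we have $P(x,0)=\infty$ on all of $\Lambda$, so iii)$\Rightarrow$i).

Finally, suppose $Z=\emptyset$. By \eqref{eq:bdry}, $\{q<0\}\subset S\subset\Lambda\subset\{q\le0\}$. The zeros of $q$ in the compact set $\Lambda$ are simple, hence finitely many. So $\Lambda=S=\overline{\{q<0\}}$, and $\pi\rho=\sqrt{q_-}$ satisfies {\bf (A)}.
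\end{proof}

We deduce the known stability of regular potentials (cf.\ \cite{KM,CF}).

\begin{lem}\label{lem:closed}
If $V_j\to V$ in $X^{1,1}$, $s_j\in\Sigma(V_j)$, and $s_j\to s>0$, then $s\in\Sigma(V)$.
\end{lem}
\begin{proof}
By \eqref{eq:supp}, Lemma~\ref{lem:mono}\,ii), \eqref{eq:Phi} and \eqref{eq:bdry}, the contact sets and the densities are uniformly bounded. Along a subsequence the measures converge weakly, their potentials converge locally uniformly, and so the constants in \eqref{eq:EL} converge. The limit satisfies \eqref{eq:EL} and is therefore $\mu_s$. Lemma~\ref{lem:crit} provides contact points $x_j$ with $P_{s_j}(x_j,y)\le C$ for all $y>0$. Any limit point $x$ of $(x_j)$ lies in $\Lambda_s$ and satisfies $P_s(x,0)\le C$.
\end{proof}

\section{Proof of Theorem~\ref{teo:ae}}\label{sec:ae}

Let $V\in C^1$ be admissible, and define
\[
\tau(x)=\inf\{s>0:x\in\Lambda_s\}\in[0,\infty],\qquad\tau_T=\min\{\tau,T\}.
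\]
By Lemma~\ref{lem:mono}, the set $\{\tau\le s\}=\bigcap_{t>s}\Lambda_t$ is closed, so $\tau$ is lower semicontinuous. Also,
\begin{equation}\label{eq:levels}
\{\tau<s\}\subset S_s\subset\Lambda_s\subset\{\tau\le s\}.
\end{equation}
We begin with a bound on the growth of $w_s$ away from the contact set.

\begin{lem}\label{lem:growth}
Let $s\le T$ and $x\in[-R,R]$, with $m=m(x)<\infty$ and $\delta=\dist(x,\Lambda_s)>0$. If $P_s(x,L)\le C_0m$ for some $L\ge\delta$, then $w_s(x)\le Cm\,L^{1/2}\delta^{3/2}$, where $C$ depends only on $C_0$.
\end{lem}
\begin{proof}
Translate $x$ to the origin, omit the index $s$, and write $P(y)=P_s(0,y)$. Note that $P(0)\le2P(\delta)$. Pick $a\in\Lambda$ with $|a|=\delta$. The functional
\[
D\varphi=\int_2^3\big[(\lambda-1)\varphi(0)+\varphi(\lambda a)-\lambda\varphi(a)\big]\,d\lambda
\]
vanishes on affine functions, so $DV\le Cm\delta^2$. Moreover, $D(-\log|\cdot-\xi|)\le C\delta^2/\xi^2$ for $|\xi|\ge\delta$. To see this, scale to $\delta=1$, use Taylor's formula if $|\xi|\ge6$, and bound the three terms from above separately if $1\le|\xi|\le6$. Since $Dw\ge\frac32w(0)$, we obtain the first of the inequalities
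\begin{equation}\label{eq:w0}
w(0)\le C\delta^2(m+P(\delta)),\qquad|w'(0)|\le C\delta(m+P(\delta)).
\end{equation}
The second follows from $0\le w(\pm\delta/2)\le w(0)\pm\frac\delta2w'(0)+C\delta^2(m+P(\delta))$.

Let $\Gamma=G-V'(0)$ and $B=\max_{0\le y\le L}|(\Gamma^2)'(iy)|$, which is finite because $0\notin S$. As $\Gamma(0)=-w'(0)$ is real, \eqref{eq:ode} gives
\[
y^2P(y)^2\le|\Gamma(iy)-\Gamma(0)|\,|\Gamma(iy)+\Gamma(0)|\le By\qquad\text{for }0<y\le L.
\]
Hence $\int_0^LP\le2\sqrt{BL}$. Together with \eqref{eq:w0}, this yields $|\Gamma(iL)|\le|w'(0)|+\int_0^LP\le C(mL+\sqrt{BL})$. Using \eqref{eq:ode} once more,
\[
B\le2P(L)|\Gamma(iL)|+4m\int_0^LP\le Cm\big(mL+\sqrt{BL}\big).
\]
Thus $B\le Cm^2L$ and $P(\delta)\le Cm\sqrt{L/\delta}$. The claim follows from \eqref{eq:w0}.
\end{proof}

\begin{prop}\label{prop:haj}
For all distinct $x,x'\in[-R,R]$ we have $\tau_T(x)-\tau_T(x')\le Cm(x)|x-x'|$.
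\end{prop}
\begin{proof}
We may assume that $m=m(x)<\infty$. Write $\delta_s=\dist(x,\Lambda_s)$. We claim that, for $s<t\le T$,
\begin{equation}\label{eq:half}
\delta_t\ge\delta_s/2>0\quad\Longrightarrow\quad t-s\le C_1m\delta_s.
\end{equation}
Let $(a,b)$ be the component of $(-2R,2R)\setminus\Lambda_t$ containing $x$, and let $d=b-a$. Then $d\ge\delta_t$ and $(x-a)(b-x)\ge d\delta_t/4$.

Suppose that $a,b\in\Lambda_t$. On $(a,b)$ the function $G_t$ is decreasing and $w_t'=V'-G_t$. Since $w_t\ge0$ vanishes at $a$ and $b$, we have $G_t(a+)\le V'(a)$ and $G_t(b-)\ge V'(b)$. Hence
\[
\frac d2P_t(x,d)\le\int_a^b\!\!\int\frac{d\mu_t(\xi)}{(\eta-\xi)^2}\,d\eta=G_t(a+)-G_t(b-)\le V'(a)-V'(b)\le md.
\]
If instead $a=-2R$ or $b=2R$, then $d\ge R$ and $P_t(x,d)\le T$. In both cases $P_s(x,2d)\le P_t(x,d)\le Cm$, because $\mu_s\le\mu_t$. Lemmas~\ref{lem:mono} and~\ref{lem:growth} now give
\[
c(t-s)\sqrt{d\delta_s}\le u_s(x)-u_t(x)\le w_s(x)\le Cm\,d^{1/2}\delta_s^{3/2},
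\]
which proves \eqref{eq:half}.

Let $s_0=s$ and $s_{j+1}=s_j+2^{1-j}C_1m\delta_s$. By \eqref{eq:half} and induction, $\delta_{s_j}\le2^{-j}\delta_s$ as long as $s_j\le T$. Therefore $\tau_T(x)\le s+4C_1m\delta_s$. If $\tau(x')<T$, we conclude by letting $s\downarrow\tau(x')$. Otherwise there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:ae}]
Set $\Theta=1+|V''|\log(2+|V''|)\in L^1_\loc$.

\step{Step 1: $\tau_T$ is absolutely continuous.}
The Hardy--Littlewood maximal operator maps $L\log L$ into $L^1$ on bounded sets, so $m\in L^1(-R,R)$. By Proposition~\ref{prop:haj}, the difference quotients of $\tau_T$ are equi-integrable. Hence $\tau_T$ agrees, on a set $E$ of full measure, with an absolutely continuous function $\tilde\tau$.

Let $x'\in[-R,R]$. Since $m$ is integrable, there are $x_j\in E$ with $x_j\to x'$ and $m(x_j)|x_j-x'|\to0$. Proposition~\ref{prop:haj} gives $\tilde\tau(x')\le\tau_T(x')$, and lower semicontinuity gives the opposite inequality. So $\tau_T=\tilde\tau$ everywhere.

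\step{Step 2: The support.}
By the area formula, $\int_0^T\#(A\cap\tau^{-1}(s))\,ds=\int_A|\tau_T'|$ for every measurable $A\subset[-R,R]$. Thus $\#\tau^{-1}(s)$ is integrable on $(0,T)$. Moreover, for a.e.\ $s\in(0,T)$ the set $\tau^{-1}(s)$ is finite, and at each of its points $a$
\begin{equation}\label{eq:good}
\tau'(a)\text{ exists and is nonzero},\qquad\sup_{0<r\le2R}\frac1r\int_{a-r}^{a+r}\Theta<\infty.
\end{equation}
Fix such an $s$; from now on constants may depend on it. By \eqref{eq:levels}, $S_s=\Lambda_s=\{\tau\le s\}$ is a union of $\frac12\#\tau^{-1}(s)$ disjoint nondegenerate intervals. Let $[a,b]$ be one of them and let $\varpi(x)=\sqrt{(x-a)(b-x)}$. Then $s-\tau\ge c\varpi^2$ on $[a,b]$.

\step{Step 3: Upper bound for the density.}
Let $\nu=\mu_s|_{[a,b]}$ and $\tilde V=V+U^{\mu_s-\nu}$. Then $\tilde V-V$ is smooth near $[a,b]$, and $U^\nu+\tilde V$ is constant on $[a,b]$. The inversion formula for the finite Hilbert transform \cite[Section 4.3]{Tr} gives an affine function $\ell$ such that
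\[
\nu=Q\varpi+\frac\ell\varpi,\qquad Q(x)=\frac1{\pi^2}\int_a^b\frac{\tilde V'(\xi)-\tilde V'(x)}{\xi-x}\,\frac{d\xi}{\varpi(\xi)}.
\]
Indeed, for suitable $\ell$ the right-hand side belongs to $L^p$ for $p<2$, has the same mass as $\nu$, and has the same potential on $[a,b]$ up to a constant. The difference then has zero mass and zero energy, so it vanishes.

We show that $Q$ is bounded. By symmetry, let $\eps=x-a\le(b-a)/2$. If $|\xi-x|\ge\eps/2$, then \eqref{eq:good} gives $|V'(\xi)-V'(x)|\le C(\eps+|\xi-x|)\le C|\xi-x|$, so this region contributes $O(1)$. By Fubini's theorem, Young's inequality $pq\le p\log(1+p)+e^q$, and \eqref{eq:good}, the contribution of $V'$ in the remaining region is at most
\[
\frac C{\sqrt\eps}\int_{|\eta-x|<\eps/2}|V''(\eta)|\log\frac\eps{|\eta-x|}\,d\eta\le\frac C{\sqrt\eps}\int_{|\eta-x|<\eps/2}\Big(\Theta+\sqrt{\frac\eps{|\eta-x|}}\Big)\,d\eta\le C\sqrt\eps.
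\]

Since $\nu\ge0$, we have $\ell(b)\ge0$. If $\ell(b)>0$, then $w_s'=V'-G_s\to-\infty$ as $x\downarrow b$, contradicting \eqref{eq:EL}. So $\ell(b)=0$, and likewise $\ell(a)=0$. Hence $\nu=Q\varpi$ with $Q$ bounded.

\step{Step 4: Lower bound for the density.}
For $s'<s$ we have $u_{s'}-u_s\ge(s-s')g_{S_s}$, and both sides vanish on $\Lambda_{s'}$. Normal derivatives of logarithmic potentials exist a.e.\ on $\R$ and equal $-\pi$ times the density. Comparing them, we get $Q\varpi\ge(s-s')\omega_{S_s}$ a.e.\ on $\Lambda_{s'}\cap[a,b]$. Letting $s'$ range over the rationals, we obtain $Q\varpi\ge(s-\tau)\omega_{S_s}\ge c\varpi$ a.e.\ on $[a,b]$. Thus $s\notin\Sigma(V)$.
\end{proof}

\section{Proof of Theorem~\ref{teo:fail} and Corollary~\ref{cor:dense}}\label{sec:fail}

\begin{proof}[Proof of Theorem~\ref{teo:fail}{\rm(a)}]
Choose $t_j$ with $\log t_j\ge4^j$ and $\Psi(t_j)\le4^{-j}t_j\log t_j$. Let $(x_j)$ list every rational number infinitely often, and set
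\[
\ell_j=\frac{2^j}{t_j\log t_j},\qquad\varphi=\sup_jt_j\mathbf 1_{(x_j,x_j+\ell_j)}.
\]
Then $\varphi\in L^1(\R)$ and $\Psi(\varphi)\in L^1_\loc(\R)$. Since $t_j\ell_j\log(1/\ell_j)\ge2^j$,
\begin{equation}\label{eq:div}
\int\varphi(\xi)\log^+\frac1{|\xi-x|}\,d\xi=\infty\qquad\text{for all }x\in\mathbb Q.
\end{equation}
Let $\psi''=\varphi$ and $V=x^2-\eps\psi$, with any $\eps\in(0,1]$. This potential is admissible and $|V''|\le\max\{2,\varphi\}$.

Suppose $x\in\Lambda_s$, and write $D_hf=f(x+h)+f(x-h)-2f(x)$. Since $u_s(x+iy)\le u_s(x)$, Poisson's formula gives $\int_0^\infty\frac{D_hu_s}{h^2+y^2}\,dh\le0$. The part $h\ge1$ of this integral is bounded uniformly in $y$. Moreover $D_hu_s\ge-D_hV=\eps D_h\psi-2h^2$. Letting $y\to0$ we find $\int_0^1h^{-2}D_h\psi\,dh<\infty$. As $D_h\psi=\int(h-|\xi-x|)_+\varphi(\xi)\,d\xi$, the integral in \eqref{eq:div} is finite at $x$. Hence $\Lambda_s$ contains no rational point.
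\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:fail}{\rm(b)}]
Let $\cL=(-\Delta)^{1/2}$ on $\R$. Functions on $\R$ are identified with their even Poisson extensions, so that $\Delta\varphi=-2\cL\varphi$, the right-hand side being carried by $\R$. We have $\cL U^\mu=\pi\mu$, and $\cL\varphi(x)=-\frac1\pi\int\frac{\varphi(\xi)}{(x-\xi)^2}\,d\xi$ for $x\notin\supp\varphi$.

\step{Step 1: A self-similar source and a barrier.}
Since $\alpha<1$, there is $\vartheta\in(0,\frac12)$ with $\lambda:=\vartheta^\alpha>\frac12$. Fix $\eta\in(0,\frac14)$ such that
\[
1+3\eta\le2\lambda,\qquad2+4\eta<(1-\lambda)^{-1}.
\]
Let $E_0=[-2,2]$ and $E_{n+1}=(-1+\vartheta E_n)\cup(1+\vartheta E_n)$. Each $E_{n+1}$ lies in the interior of $E_n$, and $E=\bigcap E_n$ has measure zero.

Choose $\chi_0\in C_c^\infty((-2,2))$ equal to $\pm1$ on $\pm1+\vartheta E_0$. Define $\chi_{n+1}(\pm1+\vartheta x)=\lambda\chi_n(x)$ for $x\in E_0$, and $\chi_{n+1}=0$ off $E_1$. Since $|\chi_n|+\vartheta^n|\chi_n'|\le C\vartheta^{\alpha n}$, the function $f_0=\sum\chi_n$ is $\alpha$-H\"older. For any $B>0$, the function $f=f_0+B\dist(\cdot,E)^\alpha$ satisfies
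\begin{equation}\label{eq:self}
f(\pm1+\vartheta x)=\pm1+\lambda f(x)\quad(x\in E_0),\qquad f(\min E)=-(1-\lambda)^{-1}.
\end{equation}

Let $\eps>0$ be small, depending only on $\alpha,\vartheta,\eta$. We claim that there are $B$ and a smooth function $W$ supported in $E_2$ with
\begin{equation}\label{eq:W}
0\le W\le\eps,\qquad\cL W+f\ge4\quad\text{on }E_0.
\end{equation}
Fix a smooth cutoff $0\le\zeta\le1$ supported in $E_2$ and equal to $1$ near $E_3$. Take a smooth $\varphi$ supported in $E_3$, with $0\le\varphi\le\|f_0\|_\infty+5$ and with equality on the right near $E$. Since $|E|=0$, we can make $\int\varphi$ as small as we like. Set $W(x)=\frac{\zeta(x)}\pi\int\varphi(\xi)\log\frac4{|x-\xi|}\,d\xi$. Then $0\le W\le\eps$ if $\int\varphi$ is small, and $\cL W=\varphi+O(\int\varphi)$ on $E_3$. So \eqref{eq:W} holds near $E$ for every $B$, and on the rest of $E_0$ for $B$ large.

\step{Step 2: Renormalization.}
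Call $(w,e)$ a \emph{critical pair} if:
\begin{itemize}
\item $w\ge0$ is continuous and supported in $E_1$;
\item $e=e_1+e_2$ on $E_0$, with $|e(0)|\le2$, $[e_1]_{C^{0,\alpha}}\le\eta$ and $[e_2]_{C^{0,1}}\le\eta$;
\item $\cL w+f+e$ is a nonnegative measure in $(-2,2)$ that vanishes on $\{w>0\}$.
\end{itemize}
For such a pair, $|e|\le2+4\eta\le3$. By \eqref{eq:W}, $w-W$ is subharmonic outside $\{x\in\R:w(x)=0\}$. It is nonpositive on that set and tends to $0$ at infinity, so $w\le W$. In particular $\cL w+f+e\ge\cL W+f+e\ge1$ on $(-2,2)\setminus E_1$. Also $w\not\equiv0$, since $f+e<0$ near $\min E$. Thus the support of the measure $\cL w+f+e$ has a gap contained in $E_1$.

Choose the sign so that $|\pm1+e(0)|\le1$. Let $w_*$ be the part of $w$ supported in the opposite interval $\mp1+\vartheta E_0$. For $x\in E_0$ put
\[
\tilde w(x)=\frac{w(\pm1+\vartheta x)}{\lambda\vartheta},\qquad\tilde e(x)=\frac{\pm1+(e+\cL w_*)(\pm1+\vartheta x)}\lambda,
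\]
and extend $\tilde w$ by zero. Since $w\le W$, the function $\tilde w$ is supported in $E_1$, and $\|\cL w_*\|_{C^1(\pm1+\vartheta E_0)}\le C\eps$ with $C=C(\vartheta)$. Hence $|\tilde e(0)|\le\lambda^{-1}(1+2\eta+C\eps)\le2$. The H\"older part of $\tilde e$ has seminorm at most $\eta$, and the Lipschitz part at most $\vartheta^{1-\alpha}(\eta+C\eps)\le\eta$. Finally, \eqref{eq:self} gives
\[
\cL\tilde w+f+\tilde e=\lambda^{-1}(\cL w+f+e)(\pm1+\vartheta\,\cdot).
\]
So $(\tilde w,\tilde e)$ is again a critical pair. Iterating, we see that the support of $\cL w+f+e$ has arbitrarily short gaps, and therefore infinitely many components.

\step{Step 3: An open set of potentials.}
Take $\zeta_0\in C_c^\infty((-4,4))$ with $0\le\zeta_0\le1$ and $\zeta_0=1$ on $[-3,3]$, and set $W^+=W+\eps(1-\zeta_0)$. The function $W^+-\eps$ is nonpositive, nonzero, and supported in $(-4,4)$, so $\cL W^+\ge c/x^2$ for $|x|\ge4$. By this and \eqref{eq:W}, we can extend $f/\pi$ from $E_0$ to a function $\rho\in C^{0,\alpha}(\R)$, supported in $[-5,5]$, such that
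\[
s:=\int\rho>0,\qquad\cL W^++\pi\rho\ge\frac c{1+x^2}\quad\text{on }\R.
\]
Let $W_0\ge0$ be smooth, zero on $[-5,5]$, and equal to $x^2$ near infinity. Then $V_0=W_0-U^\rho\in X^{1,\alpha}$.

Let $V$ be close to $V_0$ in $X^{1,\alpha}$, and let $\mu_s,u_s,w_s$ correspond to $V$. By \eqref{eq:supp}, $S_s\subset[-L,L]$ for a fixed $L\ge5$. Let $p$ be the product of $V-V_0$ with a fixed cutoff equal to $1$ on $[-L,L]$. As $V\to V_0$, we have $\cL p\to0$ in $C^{0,\alpha}$ and $\sup(1+x^2)|\cL p|\to0$.

The function $\psi=u_s-U^\rho+p$ is bounded in $\C$ and equals $w_s-W_0$ on $[-L,L]$. On $S_s$ we have $\psi\le0\le W^+$. Off $S_s$ we have $\Delta(\psi-W^+)=2(\pi\rho+\cL W^+-\cL p)\ge0$. Hence $\psi\le W^+\le\eps$. On the other hand, $u_s-U^\rho$ is bounded, superharmonic off $[-5,5]$, and equal to $w_s-p$ on $[-5,5]$. Hence $\psi\ge-2\|p\|_\infty\ge-\eps$.

In particular $0\le\psi=w_s\le W$ on $[-3,3]$. It follows that
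\[
w=\psi\mathbf 1_{[-3,3]},\qquad e_1=-\cL p,\qquad e_2=\cL(\psi\mathbf 1_{\{|x|>3\}})
\]
define a critical pair, with $\cL w+f+e=\pi\mu_s$ in $(-2,2)$. By Step~2, $\supp\mu_{V/s}$ has infinitely many components for all $V$ near $V_0$. The last assertion of the theorem holds because $V/t\to V$ in $X^{1,\alpha}$ as $t\to1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Let $k+\alpha\ge2$. Openness follows from Lemma~\ref{lem:closed}. Density follows from Theorem~\ref{teo:ae}, since $V/s\to V$ in $X^{k,\alpha}$ as $s\to1$. If $k=1$ and $0<\alpha<1$, density fails by Theorem~\ref{teo:fail}(b). In $X^{1,0}$ openness fails, since the nonregular potentials $x^2-\eps\psi$ from the proof of Theorem~\ref{teo:fail}(a) converge to $x^2$.
\end{proof}

\section{Proof of Theorems~\ref{teo:size}(a) and~\ref{teo:smooth}}\label{sec:size}

The following result is proved in Appendix~\ref{app:cluster}.

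\begin{prop}\label{prop:rolle}
Let $V\in X^{k,\alpha}$ with $\kappa>1$, and let $T>0$. There are $n_1\ge2$ and $C$ such that, whenever $x_1,\dots,x_{n_1}$ are distinct points with $x_i\in Z_{s_i}$ and $s_i\le T$,
\[
\max_{i,j}|s_i-s_j|\le C\max_{i,j}|x_i-x_j|^\kappa.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{teo:size}{\rm(a)}]
The set $\Sigma=\Sigma(V)$ is closed by Lemma~\ref{lem:closed} and has measure zero by Theorem~\ref{teo:ae}.

\step{Step 1: The gap sum.}
This is trivial if $\kappa=1$, so let $\kappa>1$. Take distinct $s_1,\dots,s_N\in\Sigma\cap(0,T)$ and points $x_i\in Z_{s_i}$, labeled so that $x_1<\dots<x_N$. If $N\ge n_1$, each pair $x_i,x_{i+1}$ belongs to a group of $n_1$ consecutive points. Applying Proposition~\ref{prop:rolle} to these groups, which have bounded overlap, we get
\[
\sum_{i<N}|s_{i+1}-s_i|^{1/\kappa}\le C
\]
with $C$ independent of the chosen values. For $N<n_1$ this bound is obvious.

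Let $s_1^*<\dots<s_N^*$ be the same values in increasing order, and let $\lambda>0$. If $n$ of the differences $s_{i+1}^*-s_i^*$ are at least $\lambda$, they separate the values into $n+1$ clusters. The sequence $s_1,\dots,s_N$ visits every cluster, so it makes at least $n$ jumps of size at least $\lambda$. Integrating in $\lambda$ gives $\sum(s_{i+1}^*-s_i^*)^{1/\kappa}\le\sum|s_{i+1}-s_i|^{1/\kappa}\le C$. Choosing as values the endpoints of finitely many gaps, we conclude that $\mathcal G_{1/\kappa}(\Sigma,T)<\infty$.

\step{Step 2: Measure and dimension.}
This step is classical; see \cite{BT}. Let $J_1,J_2,\dots$ be the components of $(0,T)\setminus\Sigma$. After removing $J_1,\dots,J_n$, each remaining interval has length equal to the total length of the gaps it contains. These intervals cover $\Sigma\cap(0,T)$, and the sum of their lengths to the power $1/\kappa$ is at most $\sum_{j>n}|J_j|^{1/\kappa}\to0$. So $\mathcal H^{1/\kappa}(\Sigma)=0$. Also, for $\eps<1$, the $\eps$-neighborhood of $\Sigma\cap(0,T)$ has measure at most $2\eps+\sum_j\min\{|J_j|,2\eps\}\le C\eps^{1-1/\kappa}$.
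\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:smooth}]
Necessity follows from Theorem~\ref{teo:size}(a). We prove sufficiency.

\step{Step 1: Prescribing critical values.}
As in \cite{BN}, there is a smooth increasing bijection $\psi$ of $[0,\infty)$ whose set of positive critical values is $\Sigma$. We recall the construction. Let $s'<s''$ belong to $\Sigma\cup\{0\}$, and list the components $J_j$ of $(s',s'')\setminus\Sigma$ by decreasing length. By hypothesis $|J_j|=O(j^{-N})$ for every $N$. Place disjoint open intervals $I_j$ in $(0,1)$, in the same order as the $J_j$, with lengths $cj^{-2}$ adding up to $1$. Fix a smooth bump that is positive exactly on $(0,1)$, and let $\psi'$ on $I_j$ be its rescaled copy with integral $|J_j|$. The sum of these bumps converges in every $C^N$. Since $|\Sigma|=0$, its primitive with $\psi(0)=s'$ maps $[0,1]$ onto $[s',s'']$ and each $I_j$ onto $J_j$. It is flat at both endpoints. We concatenate such pieces. If $\Sigma$ is bounded, we finish with an unbounded piece that starts flat and has positive derivative afterwards.

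\step{Step 2: The potential.}
We use the superposition formula of \cite{BR}. Let $g_a$ and $\omega_a$ be the Green function and the equilibrium measure of $[-\sqrt a,\sqrt a]$, and put
\[
V(x)=\int_0^\infty g_a(x)\psi'(a)\,da=x^2\int_0^1\operatorname{arcosh}(b^{-1/2})\,\psi'(bx^2)\,db.
\]
This potential is smooth, and it is admissible because $\psi\to\infty$. Let $s=\psi(A)>0$ and $\mu=\int_0^A\omega_a\psi'(a)\,da$. Up to a constant, $U^\mu+V=\int_A^\infty g_a\psi'(a)\,da$. Hence $\mu=\mu_s$ and $\Lambda_s=S_s=[-\sqrt A,\sqrt A]$. The density of $\mu_s$ is $Q(x)\sqrt{A-x^2}$, where
\[
Q(x)=\frac1\pi\int_0^1\psi'\big(x^2+b(A-x^2)\big)\,\frac{db}{\sqrt b}.
\]
This function is continuous, positive for $x^2<A$, and equal to $2\psi'(A)/\pi$ at $\pm\sqrt A$. So $s\in\Sigma(V)$ if and only if $\psi'(A)=0$.
\end{proof}

\appendix

\section{Clusters of degenerate points}\label{app:cluster}

Here we prove Proposition~\ref{prop:rolle}. We keep the notation of Section~\ref{ssec:deg} and assume $\kappa>1$. All masses are at most $T$. By \eqref{eq:ext},
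\begin{equation}\label{eq:dbar}
|\bar\partial\Phi_s|\le C|y|^{\kappa-1}|\Phi_s|^{1/2}\qquad\text{in }B_{3R}\setminus\R.
\end{equation}

\subsection{Two local estimates}

\begin{lem}\label{lem:holo}
Let $x\in Z_s$, $0<r\le1$, and $a=\sup_{B_r(x)}|\Phi_s|$. There is a holomorphic function $\Psi$ in $B_r(x)$ with $\Psi(x)=\Psi'(x)=0$ and $|\Phi_s-\Psi|\le Cr^\kappa\sqrt a$.
\end{lem}
\begin{proof}
Let $E(z)=\frac1\pi\int_{B_r(x)}\frac{\bar\partial\Phi_s(\zeta)}{z-\zeta}\,d^2\zeta$. By \eqref{eq:dbar}, $|E|\le Cr^\kappa\sqrt a$ and
\[
|E(z)-E(x)|\le C\sqrt a\,|z-x|\int_{B_r(x)}\frac{|\zeta-x|^{\kappa-2}}{|\zeta-z|}\,d^2\zeta\le Cr^{\kappa-1}\sqrt a\,|z-x|.
\]
The function $\Phi_s-E$ is continuous, and holomorphic off $\R$, hence holomorphic in $B_r(x)$. Since $q_s(x)=q_s'(x)=0$, its first-order Taylor polynomial at $x$ is $O(r^\kappa\sqrt a)$ in $B_r(x)$. Subtracting this polynomial gives $\Psi$.
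\end{proof}

The next lemma is a version of the cleaning argument of \cite{FR}.

\begin{lem}\label{lem:clean}
Let $x\in\Lambda_s$, and suppose that $|\Phi_s|\le Mr^{2\kappa}$ in $B_r(x)$, with $r\le1\le M$. If $x'\in Z_t$ and $|x'-x|\le r/2$, then $|t-s|\le C\sqrt Mr^\kappa$.
\end{lem}
\begin{proof}
If $t<s$, then \eqref{eq:hopf} and \eqref{eq:bdry} give $c(s-t)\le\rho_s(x')\le\sqrt Mr^\kappa$.

Suppose $s<t'<t$, so that $w_{t'}(x')>0$. Write $\hat u_s=u_s+\re p_{x'}$, and similarly for $t'$. We have $|\hat u_s(x)|\le Cr^{\kappa+1}$, and \eqref{eq:ext} gives $|\nabla\hat u_s|=|G_s-p_{x'}'|\le C\sqrt Mr^\kappa$ in $B_r(x)\setminus\R$. By Lemma~\ref{lem:mono},
\[
\hat u_{t'}\le C\sqrt Mr^{\kappa+1}-c(t'-s)|y|\qquad\text{in }B_r(x).
\]
Let $K=C'\sqrt Mr^{\kappa-1}$ with $C'$ large. The function $\hat u_{t'}-K\re(z-x')^2$ is harmonic in $B_{r/2}(x')\setminus\Lambda_{t'}$ and positive at $x'$. It is nonpositive on $\Lambda_{t'}\cap B_{r/2}(x')$, where $\hat u_{t'}\le C|z-x'|^{\kappa+1}$. So it is positive somewhere on $\partial B_{r/2}(x')$. There $\re(z-x')^2\ge r^2/4-r|y|$, and this forces $c(t'-s)\le Kr$. Now let $t'\uparrow t$.
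\end{proof}

\subsection{Blow-ups}
At a scale where $\Phi_s$ is close to a monomial there is no second degenerate point, whatever its mass. For analytic potentials, the isolation of singularities goes back to \cite{KM}.

\begin{lem}\label{lem:blow}
There are no sequences $x_n\in Z_{s_n}$, $x_n+r_n\xi_n\in Z_{t_n}$ and $A_n>0$ such that $r_n\downarrow0$, $\xi_n\to\xi\in\R\setminus\{0\}$, $r_n^\kappa/A_n\to0$, and
\[
A_n^{-2}\Phi_{s_n}(x_n+r_nz)\to a z^j\quad\text{locally uniformly in }\C,\qquad a\ne0,\quad j\ge2.
\]
\end{lem}
\begin{proof}
Suppose that such sequences exist. We pass to subsequences without mention.

\step{Step 1: Compactness.}
In $\overline\HH$ set
\[
f_n=A_n^{-1}F_{s_n}(x_n+r_n\,\cdot),\qquad\tilde f_n=A_n^{-1}F_{t_n}(x_n+r_n\,\cdot),\qquad H_n=\tilde f_n-f_n.
\]
By increasing $A_n$ we can assume $|H_n(i)|\le1$. This may turn $a$ into $0$, but in that case we can take $|H_n(i)|=1$. Since $\mu_{s_n}$ and $\mu_{t_n}$ are ordered, $H_n$ is holomorphic with imaginary part of constant sign. The Herglotz representation gives $|H_n|\le C(1+|z|^2)/y$.

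Thus $\phi_n=A_n^{-2}\Phi_{t_n}(x_n+r_n\,\cdot)$ is $O(y^{-2})$ on bounded subsets of $\C$. By \eqref{eq:dbar}, $|\bar\partial\phi_n|=o(1)|y|^{\kappa-2}$ on these sets. As $\kappa>1$, the Cauchy transform of $\bar\partial\phi_n$ over any fixed disc tends to $0$ uniformly. Subtracting it from $\phi_n$ leaves a holomorphic function that is $O(y^{-2})$. Such functions are locally uniformly bounded: multiply by $(z^2-K^2)^2$, which has modulus $4K^2y^2$ on $\partial B_K$, and use the maximum principle.

Hence $\phi_n$ converges locally uniformly to an entire function $\phi$, real on $\R$. It satisfies $|\phi|\le C(1+|z|)^Ny^{-2}$ for some $N$, so the same device shows that $\phi$ is a polynomial. By Lemma~\ref{lem:holo}, $\phi(\xi)=\phi'(\xi)=0$.

Since their squares converge, $f_n\to f$ and $\tilde f_n\to\tilde f$ locally uniformly in $\overline\HH$, with $f^2=az^j$ and $\tilde f^2=\phi$. Let $H=\tilde f-f$. By \eqref{eq:bdry}, the functions $w_{s_n}(x_n+r_n\,\cdot)/(r_nA_n)$ and $w_{t_n}(x_n+r_n\,\cdot)/(r_nA_n)$ converge in $C^1_\loc(\R)$ to nonnegative functions $w$ and $\tilde w$. On $\R$ we have
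\[
w'=-\re f,\quad\tilde w'=-\re\tilde f,\quad\im\tilde f\le0,\quad\tilde w\,\im\tilde f=0,\quad\tilde w(\xi)=0,
\]
and $w-\tilde w$ does not change sign. The same rescalings of $|u_{s_n}-u_{t_n}|$ converge to a nonnegative harmonic function $h$ in $\HH$ with $|\nabla h|=|H|$. By Harnack's inequality,
\begin{equation}\label{eq:Hbd}
|H(iy)|\le h(iy)/y\le h(i)\qquad\text{for }y\ge1.
\end{equation}

If $a=0$, the polynomial $\phi$ is bounded on a ray and has a zero. Then $H\equiv0$, contradicting $|H(i)|=1$. So $a\ne0$, and \eqref{eq:Hbd} shows that $\phi$ has leading term $az^j$. Near infinity, $H$ is $z^{j/2}$ times a convergent power series in $1/z$, and it is bounded there by \eqref{eq:Hbd}.

\step{Step 2: Counting zeros and poles.}
Consider
\[
Y=z\tilde f'-\tfrac j2\tilde f=zH'-\tfrac j2H,\qquad Y^2=\frac{(z\phi'-j\phi)^2}{4\phi}.
\]
The rational function $Y^2$ is finite at infinity. It is not identically zero, since $\phi(\xi)=0$ prevents $\phi$ from being a monomial.

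Call the components of $\{\tilde w>0\}$ gaps. Their endpoints are zeros of $\phi$, so there are finitely many: say $n_b$ bounded ones and $n_u\le2$ half-lines. A neighborhood of $+\infty$ or $-\infty$ lies in a gap exactly when $\phi>0$ there.

The poles of $Y^2$ are simple and occur only at simple zeros of $\phi$. These zeros are real, because $\phi$ is a square in $\HH$, and each of them is an endpoint of a gap. So $Y^2$ has at most $2n_b+n_u$ poles, and strictly fewer if $\xi$ is an endpoint of a gap.

In a bounded gap, $Y$ is real analytic and equals the derivative of $(\frac j2+1)\tilde w-x\tilde w'$. The latter function vanishes at both endpoints. By Rolle's theorem, $Y^2$ has a zero of order at least $2$ inside the gap.

At infinity, $Y^2$ vanishes to order at least $n_u$. Indeed, if $n_u=1$, then $j$ is odd and $H=O(z^{-1/2})$. If $n_u=2$, then $j$ is even, $H$ is holomorphic at infinity, and $H=(w-\tilde w)'$ for large real $|x|$. Since $w-\tilde w$ does not change sign, $H(\infty)=0$.

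We have found $2n_b+n_u$ zeros. If $\xi$ is not an endpoint of a gap, there is one more. In that case $\tilde w=0$ near $\xi$, so $i\tilde f$ is real analytic and nonnegative near $\xi$, and vanishes at $\xi$. Hence $\tilde f'(\xi)=0$ and $Y(\xi)=0$.

In every case $Y^2$ has more zeros than poles on the Riemann sphere, which is impossible.
\end{proof}

\subsection{Counting scales}
We use a truncated doubling index, modeled on the truncated frequency of \cite{CSS}, and count the scales where it drops, as in quantitative stratification \cite{CN}. Given $x\in Z_s$, $M\ge1$ and an integer $i\ge0$, let $a_i=\sup_{B_{2^{-i}}(x)}|\Phi_s|$. We call the index $i$
\begin{itemize}
\item \emph{flat} if $a_i\le M2^{-2\kappa i}$;
\item \emph{occupied} if $2^{-i-2}<|x'-x|\le2^{-i-1}$ for some $x'\in\bigcup_{t\le T}Z_t$.
\end{itemize}

\begin{lem}\label{lem:scales}
There are $M$ and $n_0$, independent of $s$ and of $x\in Z_s$, such that every occupied index that is followed by at least $n_0$ larger occupied indices is flat.
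\end{lem}
\begin{proof}
Set $b_i=\max\{a_i,M2^{-2\kappa i}\}$ and $N_i=\log_2(b_i/b_{i+1})\ge0$. Consider the midpoints between consecutive elements of $\{0,1,2,\dots\}\cup\{2\kappa\}$. Let $\nu_0$ be the smallest one above $2\kappa$, let $\nu_1>\dots>\nu_p$ be those below $2\kappa$, and put $\nu_{p+1}=-\frac12$. None of these numbers is an integer, and each interval $[\nu_{l+1},\nu_l]$ contains at most one integer.

\step{Step 1: For $M$ large and $\nu\in\{\nu_0,\dots,\nu_p\}$, $N_i\le\nu$ implies $N_{i+1}\le\nu$.}
Otherwise, take counterexamples with $M\to\infty$. By Lemma~\ref{lem:holo}, the functions $b_i^{-1}\Phi_s(x+2^{-i}\,\cdot)$ are within $CM^{-1/2}$ of holomorphic functions in $B_1$. Along a subsequence they converge locally uniformly to a holomorphic $\phi$ with $|\phi|\le1$, and $M2^{-2\kappa i}/b_i\to\theta\in[0,1]$. The function
\[
\beta(r)=r^{-\nu}\max\Big\{\max_{|z|=r}|\phi|,\ \theta r^{2\kappa}\Big\}
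\]
is convex in $\log r$. It satisfies $\beta(\frac12)\ge1\ge\beta(1-)$ and $\beta(\frac12)\ge\beta(\frac14)$, so it is a positive constant on $(\frac14,1)$. Since $\nu\ne2\kappa$, the maximum is realized by the first term throughout. By the maximum principle, $|\phi|\,|z|^{-\nu}$ is then a positive constant in an annulus. This is impossible, because $\nu$ is not an integer.

For $M$ large we have $N_0=2\kappa$. So the \emph{level} $l_i=\max\{l:N_i\le\nu_l\}\in\{0,\dots,p\}$ is well defined and nondecreasing in $i$.

\step{Step 2: Occupied indices at a constant level are flat.}
For each $L\ge1$ choose $M_L\ge L$ so large that Step~1 applies and all indices $i\le2L$ are flat. We claim that for some $L$, with $M=M_L$, every occupied index $i\ge L$ with $l_{i-L}=l_{i+L}$ is flat.

Otherwise, for each $L$ there are $s$, $x$ and an occupied, nonflat index $i$ with $l_{i-L}=l_{i+L}=l$. Along a subsequence, $l$ does not depend on $L$. For $0\le n\le L$,
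\[
b_{i-n}\le2^{n\nu_l}b_i,\qquad b_{i+n}\le2^{-n\nu_{l+1}}b_i.
\]
By Lemma~\ref{lem:holo}, along a further subsequence $b_i^{-1}\Phi_s(x+2^{-i}\,\cdot)$ converges locally uniformly to an entire function $\phi$. It satisfies $\phi(0)=\phi'(0)=0$ and $\sup_{B_1}|\phi|=1$. Moreover, $|\phi|\le C|z|^{\nu_l}$ for $|z|\ge1$ and $|\phi|\le C|z|^{\nu_{l+1}}$ for $|z|\le1$. So $\phi$ is a nonzero monomial of degree at least $2$. This contradicts Lemma~\ref{lem:blow}, applied with $r=2^{-i}$ and $A^2=b_i$.

\step{Step 3: Conclusion.}
Fix $L$ and $M$ as in Step~2, and let $i_1\le\infty$ be the first index of positive level. By Step~2, all occupied indices $i<i_1-L$ are flat. If $i>i_1$, then $N_{i-1}<2\kappa$, so $i$ is not flat. If such an $i$ is occupied, then $l_{i-L}\ne l_{i+L}$, and this happens for at most $2Lp$ indices. Hence at most $n_0=L+1+2Lp$ indices $i\ge i_1-L$ are occupied.
\end{proof}

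\begin{proof}[Proof of Proposition~\ref{prop:rolle}]
Let $n_1=5^{n_0}+1$ and $E_0=\{x_1,\dots,x_{n_1}\}$. We may assume that $d=\operatorname{diam}E_0\le\frac12$. Given $E_l$, cut its convex hull into five equal intervals, and let $E_{l+1}$ be the part of $E_l$ in the most populated one. Then $E_{n_0}$ has at least two points; let $x\in Z_s$ be one of them.

The distances $d_l$ from $x$ to the farthest point of $E_l$ satisfy $0<d_{l+1}\le\frac25d_l$. So $d_0,\dots,d_{n_0}$ determine $n_0+1$ distinct occupied indices. By Lemma~\ref{lem:scales}, the index $i$ determined by $d_0$ is flat. Lemma~\ref{lem:clean}, with $r=2^{-i}\le4d$, gives $|s_j-s|\le Cd^\kappa$ for all $j$.
\end{proof}

\section{A Cantor set of exceptional masses}\label{app:cantor}

Here we prove Theorem~\ref{teo:size}(b). We start from a density that vanishes on a Cantor set and remove mass in small steps, moving from left to right. Each step opens gaps on the left, while on the right we restore the density. Adding all the restorations in advance then produces a single potential. One step is described by the following lemma.

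\begin{lem}\label{lem:drain}
Let $\sigma\ge0$ be a bounded, compactly supported density of positive mass, $K$ a finite union of nondegenerate compact intervals, and $\delta>0$. There are a compactly supported density $\nu\ge0$ of mass $\delta$ and a continuous function $g=\mathrm{const}-U^\nu$ such that
\[
0\le g\le\delta g_K\ \text{ in }\C,\qquad\nu\le\sigma\ \text{ off }K,\qquad\nu=\sigma\ \text{ on }\{g>0\}.
\]
\end{lem}
\begin{proof}
Let $s=\int\sigma$ and $\rho=\sigma+\delta\omega_K$. Let $V=W_0-U^\rho$, where $W_0\ge0$ is admissible and vanishes on $\supp\rho$. Then $\mu_{s+\delta}=\rho$. Put $g=u_s-u_{s+\delta}$ and $\nu=\rho-\mu_s$. By Lemma~\ref{lem:mono}, $g\ge0$, $0\le\nu\le\rho$, and $\nu=\rho$ on $\{g>0\}$. So $(g-\delta g_K)_+$ is bounded and subharmonic in $\C$. It vanishes on $S_s$, hence everywhere. In particular $\{g>0\}\cap K=\emptyset$, and the remaining claims follow.
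\end{proof}

We will twice use the function
\begin{equation}\label{eq:barrier}
\mathcal B(z)=|y|+\frac{\re(z-x_0)^2}{2r},\qquad x_0\in\R.
\end{equation}
It is nonnegative in $B_r(x_0)$, at least $r/2$ on $\partial B_r(x_0)$, and zero at $x_0$. Its Laplacian is twice the length measure on $\R$.

\begin{proof}[Proof of Theorem~\ref{teo:size}{\rm(b)}]
Fix a small $\eps>0$ and, until Step~6, an integer $p\ge1$. Constants do not depend on $p$ or $\eps$. Set
\[
r_n=\frac1{20^nn!},\qquad\beta_n=4^{-n}r_n^\kappa,\qquad\delta_n=\eps^nr_n^\kappa,\qquad T_l=\sum_{n>l}\frac{n!}{l!}\,\delta_n\le2(l+1)\delta_{l+1}.
\]

\step{Step 1: The construction.}
For an interval $I$ we denote its center by $c_I$ and its concentric dilates by $\lambda I$. We define \emph{blocks} of generation $n$, which are closed intervals of length $2r_n$. The block of generation $0$ is $[-1,1]$. A block $A$ of generation $n-1$ has $n$ children $I$, placed so that the intervals $10I$ tile $\frac12A$. With unions taken over these children, let
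\[
K_A=A\setminus\bigcup\operatorname{int}(5I).
\]
Let $b_A\ge0$ be smooth, equal to $\beta_n$ on $2A\setminus\bigcup4I$, zero outside $3A\setminus\bigcup3I$, and such that $|b_A^{(i)}|\le C_i\beta_nr_n^{-i}$ for all $i$. Let $b$ be the sum of the $b_A$ over all blocks of generation less than $p$.

To a block $I$ of generation $n\ge1$ we attach the \emph{gate} $[c_I+5r_n,c_I+8r_n]$. The gates are pairwise disjoint, and the only ones meeting $10I$ are those of $I$ and of its descendants. Enumerate the blocks of generations $1,\dots,p$ as $I^1,I^2,\dots$, following their gates from left to right. For $I=I^j$ of generation $n$, define
\[
K^j=[c_I+5r_n,1]\cup\bigcup\{K_A:A\text{ is a strict ancestor of }I\}.
\]
Choose a smooth cutoff $0\le\theta_j\le1$, supported in $[c_I+7r_n,\frac34]$ and equal to $1$ on $[c_I+8r_n,\frac23]$, with $|\theta_j^{(i)}(x)|\le C_i|x-c_I|^{-i}$. Note that $\supp\theta_{j'}\subset K^j$ for $j'\ge j$.

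Start from $\sigma_0=b$. Given $\sigma_{j-1}$, let $g_j,\nu_j$ be provided by Lemma~\ref{lem:drain} with data $\sigma_{j-1},K^j,\delta_n$, and set
\[
\sigma_j=\sigma_{j-1}-(1-\theta_j)\nu_j.
\]
Then $\sigma_j\le\sigma_{j-1}$, and $\sigma_j=0$ on $\{g_j>0\}$. Also $\int\sigma_j\ge2\beta_1-T_0\ge\beta_1$. To continue the process we need $\sigma_j\ge0$, which we check in Step~3.

\step{Step 2: Green functions.}
For a block $A$ of generation $l$, let $\gamma_A$ be the Green function of the union of $K_A$ with the sets $K_{A'}$ of all its ancestors $A'$. We claim that, for an absolute constant $C_1$ and every child $I$ of $A$,
\begin{equation}\label{eq:green}
\gamma_A\le C_1^{l+1}r_l\ \text{ in }B_{10r_l}(c_A),\qquad\gamma_A\le C_1^{l+2}r_{l+1}\ \text{ in }B_{10r_{l+1}}(c_I).
\end{equation}
The first bound is clear for $l=0$, and $\gamma_I\le\gamma_A$. So it suffices to deduce the second bound from the first. Consider
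\[
\mathcal M(z)=\frac{20r_{l+1}}\pi\,g_{[-1,1]}\Big(\sqrt2\cos\frac{\pi(z-c_I)}{20r_{l+1}}\Big).
\]
Since $g_{[-1,1]}(\cos\zeta)=|\im\zeta|$, we have $|y|\le\mathcal M\le|y|+Cr_{l+1}$. The function $\mathcal M$ is harmonic off its zero set, which is real and meets $A$ only inside $K_A$. For $x_0\in\frac12A$, the maximum principle in $B_{r_l/2}(x_0)\setminus\{\mathcal M=0\}$ and the properties of \eqref{eq:barrier} give
\[
\gamma_A\le4C_1^{l+1}\big(\mathcal M+r_l^{-1}\re(z-x_0)^2\big).
\]
Evaluating at $x_0+iy$ with $|y|\le10r_{l+1}$ proves the claim, if $C_1$ is large.

\step{Step 3: The densities stay nonnegative.}
Assume $\sigma_{j-1}\ge0$. Then $\sigma_j\ge0$ off $K^j$ and on $\{\theta_j=1\}$. The rest of $K^j$ is covered by the sets $K_A$, with $A$ a strict ancestor of $I^j$. Fix such an $A$, of generation $l$, and write $r=r_{l+1}$, $\beta=\beta_{l+1}$.

Let $H=\sum'g_i$ and $\nu=\sum'\nu_i$, where the sums run over those $i\le j$ for which $I^i$ is a strict descendant of $A$. For all other $i\le j$ we have $\theta_i=1$ on $3A$. Hence $\sigma_j\ge b-\nu$ on $3A$. Since $\sigma_j\le0$ on $\{H>0\}$, we get $\nu\ge b$ on $3A\cap\{H>0\}$. Moreover $\Delta H=2\pi\nu$, and by \eqref{eq:green}
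\[
0\le H\le T_l\gamma_A\le40(l+1)^2(4C_1\eps)^{l+1}\beta r\le C\eps\beta r\qquad\text{in }B_{10r_l}(c_A).
\]
Let $x_0\in\R$ be within distance $r/2$ of $K_A$, and let $\mathcal B$ be as in \eqref{eq:barrier} with radius $r/2$. Then $H-\pi\beta\mathcal B$ is subharmonic in $\{H>0\}\cap B_{r/2}(x_0)$. For $\eps$ small it is nonpositive on the boundary of this set. Thus $H(x_0)=0$. By odd reflection and the gradient estimate for harmonic functions, $\nu=\frac1\pi\partial_yH\le C\eps\beta\le b$ on $K_A$. So $\sigma_j\ge0$ on $K_A$.

\step{Step 4: Exceptional masses.}
Fix a smooth admissible $W_0\ge0$ vanishing on $[-3,3]$, and define
\[
\rho^p=b+\sum_j\theta_j\nu_j,\qquad V_p=W_0-U^{\rho^p},\qquad M_p=\int\rho^p\ge2\beta_1.
\]
For each $j\ge0$ consider the nonnegative measure
\[
\mu=\rho^p-\sum_{i\le j}\nu_i=\sigma_j+\sum_{i>j}\theta_i\nu_i.
\]
Up to a constant, $U^\mu+V_p=W_0+\sum_{i\le j}g_i$. This function is nonnegative and vanishes on $\supp\mu$. By \eqref{eq:EL}, $\mu$ is the minimizer for $V_p$ with its mass.

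Suppose that $I=I^{j+1}$ has generation $p$. On $I$ we have $b=0$, and $\theta_i=1$, $g_i=0$ for $i\le j$, while $\theta_i=0$ for $i>j$. So $I$ lies in the contact set but $\mu(I)=0$, and {\bf (A)} fails. Let $d_n\in\{0,\dots,n-1\}$ be the number of siblings to the left of the block of generation $n$ containing $I$. Summing the masses removed at the gates to the left of $I$, we find
\begin{equation}\label{eq:times}
M_p-\sum_{n\le p}d_n\Big(\delta_n+\sum_{n<n'\le p}\frac{n'!}{n!}\,\delta_{n'}\Big)\in\Sigma(V_p),
\end{equation}
and every choice of $d_1,\dots,d_p$ occurs.

\step{Step 5: Smoothness.}
Let $I=I^j$ have generation $n$, let $x\in\supp\theta_j$, and put $d=x-c_I\in[7r_n,\frac54]$. By \eqref{eq:green}, $g_j(c_I+ir_n)\le C_1^{n+1}\delta_nr_n$. Harnack's inequality in $\HH$ gives $g_j(\xi+id)\le CC_1^n\delta_nd$ for $|\xi-c_I|\le2d$. Since $g_j$ increases with $|y|$, the same bound holds in $B_{d/10}(x)$. On the real diameter of this disc $g_j$ vanishes. By reflection, $\nu_j=\frac1\pi\partial_yg_j$ is smooth near $x$, and
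\[
|(\theta_j\nu_j)^{(i)}(x)|\le C(i)\,C_1^n\delta_n\,d^{-i}\le C(i)\,\beta_nd^{-i}.
\]
Write $\rho^p=\sum_{n\le p}f_n$, where $f_n$ collects the terms $b_A$ of generation $n-1$ and the terms $\theta_j\nu_j$ of generation $n$. Each $f_n$ is supported in $[-3,3]$. The centers of generation $n$ are $20r_n$-separated, so
\[
\|f_n^{(i)}\|_\infty\le C(i)\,\beta_nr_n^{-i}\log(1/r_n)\qquad\text{for }i\ge1.
\]
The function $(U^{f_n})^{(i+1)}$ is a multiple of the Hilbert transform of $f_n^{(i)}$. Splitting the singular integral at distance $r_n$ gives
\[
\|(U^{f_n})^{(i+1)}\|_\infty\le C(i)\,4^{-n}r_n^{\kappa-i}\log^2(1/r_n)\qquad\text{for }i\ge1.
\]
As $\kappa\ge1$ and $\log(1/r_n)\le Cn^2$, interpolation yields $\|U^{f_n}\|_{C^{k,\alpha}}\le C2^{-n}$ on each bounded interval, uniformly in $p$.

\step{Step 6: The limit $p\to\infty$.}
By a diagonal argument, along a subsequence every $f_n$ converges in $C^\infty$ as $p\to\infty$. By Step~5, $V_p\to V$ in $X^{k,\alpha}$ for some $V$, and $M_p\to M\ge2\beta_1>T_0$. Lemma~\ref{lem:closed} and \eqref{eq:times} give $M-\mathcal T\subset\Sigma(V)$, where
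\[
\mathcal T=\Big\{\sum_{n\ge1}d_n(\delta_n+T_n):d_n\in\{0,\dots,n-1\}\Big\}\subset[0,T_0].
\]
Since $T_{n-1}=n(\delta_n+T_n)$, the terms after the $n$-th add up to at most $T_n$. So two points of $\mathcal T$ whose first $n$ digits do not all agree are at distance at least $\delta_n$.

Choose the digits independently and uniformly at random. The resulting probability measure on $\mathcal T$ gives mass at most $1/n!$ to any interval of length in $[\delta_{n+1},\delta_n)$. As $\log n!/\log(1/\delta_{n+1})\to1/\kappa$, the mass distribution principle gives $\dim_{\mathcal H}\Sigma(V)\ge1/\kappa$. Equality follows from part (a).
\end{proof}

\begin{thebibliography}{MOR}

\bibitem[BN]{BN} S.~M. Bates and A. Norton, \emph{On sets of critical values in the real line}, Duke Math. J. \textbf{83} (1996), 399--413.

\bibitem[BT]{BT} A.~S. Besicovitch and S.~J. Taylor, \emph{On the complementary intervals of a linear closed set of zero Lebesgue measure}, J. London Math. Soc. \textbf{29} (1954), 449--459.

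\bibitem[BD]{BD} C. Bonatti and L.~J. D\'iaz, \emph{Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. \textbf{143} (1996), 357--396.

\bibitem[BR]{BR} V.~S. Buyarov and E.~A. Rakhmanov, \emph{Families of equilibrium measures in an external field on the real axis}, Sb. Math. \textbf{190} (1999), 791--802.

\bibitem[CSS]{CSS} L. Caffarelli, S. Salsa, and L. Silvestre, \emph{Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian}, Invent. Math. \textbf{171} (2008), 425--461.

\bibitem[CC]{CC} M. Carducci and R. Colombo, \emph{Generic regularity of free boundaries in the obstacle problem for the fractional Laplacian}, arXiv:2412.16066.

\bibitem[CN]{CN} J. Cheeger and A. Naber, \emph{Lower bounds on Ricci curvature and quantitative behavior of singular sets}, Invent. Math. \textbf{191} (2013), 321--339.

\bibitem[CF]{CF} G. Colombo and A. Figalli, \emph{Generic regularity of equilibrium measures for the logarithmic potential with external fields}, arXiv:2412.15825.

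\bibitem[DKM]{DKM} P. Deift, T. Kriecherbauer, and K.~T.-R. McLaughlin, \emph{New results on the equilibrium measure for logarithmic potentials in the presence of an external field}, J. Approx. Theory \textbf{95} (1998), 388--475.

\bibitem[Dy]{Dy} E.~M. Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. \textbf{60} (1993), 45--70.

\bibitem[FR]{FR} X. Fern\'andez-Real and X. Ros-Oton, \emph{Free boundary regularity for almost every solution to the Signorini problem}, Arch. Ration. Mech. Anal. \textbf{240} (2021), 419--466.

\bibitem[FT]{FT} X. Fern\'andez-Real and C. Torres-Latorre, \emph{Generic regularity of free boundaries for the thin obstacle problem}, Adv. Math. \textbf{434} (2023), 109323.

\bibitem[Ha]{Ha} P. Haj\l asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. \textbf{5} (1996), 403--415.

\bibitem[KM]{KM} A.~B.~J. Kuijlaars and K.~T.-R. McLaughlin, \emph{Generic behavior of the density of states in random matrix theory and equilibrium problems in the presence of real analytic external fields}, Comm. Pure Appl. Math. \textbf{53} (2000), 736--785.

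\bibitem[MOR]{MOR} A. Mart\'inez-Finkelshtein, R. Orive, and E.~A. Rakhmanov, \emph{Phase transitions and equilibrium measures in random matrix models}, Comm. Math. Phys. \textbf{333} (2015), 1109--1173.

\bibitem[ST]{ST} E.~B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem[Tr]{Tr} F.~G. Tricomi, \emph{Integral Equations}, Interscience, 1957.

\end{thebibliography}
\end{document}
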